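\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bPhi}{\overline\Phi}
\newcommand{\eps}{\epsilon}

\title{The orbifold topological vertex for all abelian groups\\
and\\
Al-Salam-Chihara polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attach a variable to each point of the triangular lattice, and weight each box of a
plane partition by the variable at its projection along $(1,1,1)$. We compute the
generating function of plane partitions with three arbitrary infinite legs. It is a
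monomial in the generating functions of finite plane partitions times a single
determinant, whose entries count ordinary partitions with bounded parts and are
evaluated after a nonlinear change of variables. The change of variables and the
generating functions of finite plane partitions are in turn determined by ordinary
partitions. For periodic weights this gives the orbifold topological vertex for every
finite abelian subgroup of $SL_3(\mathbb C)$. For $\Z_2\times\Z_2$, whose weight is
the Andrews-Stanley weight, the vertex is an explicit infinite product times a
determinant of Al-Salam-Chihara polynomials.
\end{abstract}

\section{Introduction}

Write $a,b,a,b,\dots$ along the odd rows of the diagram of a partition $\lambda$ and
$c,d,c,d,\dots$ along the even rows, and let $\omega(\lambda)$ be the product of all
the letters. This weight grew out of work of R.~Stanley \cite{St} and G.E.~Andrews
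\cite{An} on the odd parts of a partition and of its conjugate. With $q=abcd$ and
$(a_1,\dots,a_m;q)_n=\prod_{j=1}^m\prod_{k=0}^{n-1}(1-a_jq^k)$, C.~Boulet \cite{Bo}
proved that
\begin{equation}\label{eq:boulet}
\sum_\lambda\omega(\lambda)=\frac{(-a,-abc;q)_\infty}{(q,ab,ac;q)_\infty}.
\end{equation}
M.~Ishikawa and J.~Zeng \cite{IZ} then found that the sum over partitions with bounded
parts is given by an Al-Salam-Chihara polynomial. One would like to know what happens
for other periodic patterns, and what happens for plane partitions.

These two questions meet in Donaldson-Thomas theory. A doubly periodic pattern extends
to the boxes of a plane partition if we make it constant in the direction $(1,1,1)$.
Such patterns correspond to the finite abelian subgroups $G$ of $SL_3(\mathbb C)$. The
generating function of plane partitions with three prescribed infinite legs is then the
\emph{orbifold topological vertex} of J.~Bryan, C.~Cadman and B.~Young \cite{BCY}, the
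building block of the Donaldson-Thomas series of toric Calabi-Yau orbifolds. It was
computed by Okounkov, Reshetikhin and Vafa \cite{ORV} for trivial $G$, and in
\cite{BCY} for cyclic groups fixing an axis. The weight $\omega$ corresponds to
$G=\Z_2\times\Z_2$. Here Young \cite{Yo} treated the case of no legs, and Y.~Lin
\cite{Li} a class of cases with one leg. For the remaining groups, the first of which
is the scalar group $\Z_3$, no closed formula seems to be known even without legs
(see \cite{DOS,De}).

In this paper we treat all groups and all legs at once. In fact we need no periodicity,
and use an independent variable $x_p$ for each point $p$ of the triangular lattice. Let
$Z_p$ be the generating function of finite plane partitions with corner at $p$, let
$\alpha_1,\alpha_2,\alpha_3$ be the projections of the unit vectors, and put
\begin{equation}\label{eq:y}
y_p=x_p\prod_{i=1}^3\frac{Z_{p+\alpha_i}}{Z_{p-\alpha_i}}.
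\end{equation}
We show that the vertex is an explicit monomial in the $Z_p^{\pm1}$ times one
determinant. The entries are, up to monomials, generating functions of ordinary
partitions with bounded parts, in the variables $y_p$ (see Theorem~\ref{th:main}). We
also show that the $y_p$ and the $Z_p$ are determined by the generating functions of
ordinary partitions (see Theorem~\ref{th:finite}). Thus the problem for plane
partitions is reduced to the problem for ordinary partitions.

For periodic weights the determinant is a rational function, with a symmetry extending
$q\leftrightarrow q^{-1}$ (see Theorem~\ref{th:periodic}). The substitution
\eqref{eq:y} is trivial only for the groups treated in \cite{BCY} and for
$\Z_2\times\Z_2$. For the other groups we obtain $Z_p$ from functional equations, and
not as a product of elementary factors. For $\Z_2\times\Z_2$ we obtain a closed formula
for the whole three-leg vertex (see Theorem~\ref{th:klein}). The polynomials of
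\cite{IZ} are its entries, and they are the case of one leg consisting of one row.

The proofs use only lattice paths and linear algebra, but several of the ideas have
earlier sources. For constant weights, the determinantal structure of the vertex goes
back to \cite{ADKMV}, and Jenne, Webb and Young \cite{JWY} studied the vertex by Kuo's
condensation \cite{Ku}. The right-hand side of \eqref{eq:y} is a limit of triple ratios
of three flags in the sense of Fock and Goncharov \cite{FG}. Its finite analogue is the
twist map of \cite{MS,MuS}, which is a Donaldson-Thomas transformation (cf.\
\cite{GS,Na}). Wall-crossing in the manner of \cite{Br,Na} suggests a factorization of
the same shape as ours, with the stable pairs vertex in place of the determinant. We
neither use nor prove that interpretation.

\section{Preliminaries}

Indices $i,j$ are read modulo $3$, and $\N=\{0,1,2,\dots\}$. Let $\eps_1,\eps_2,\eps_3$
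be the standard basis of $\Z^3$, and put $|p|=p_1+p_2+p_3$. The \emph{triangular
lattice} is $L=\{p\in\Z^3:|p|=0\}$. It is generated by the vectors
$\alpha_i=\eps_{i+2}-\eps_{i+1}$, whose sum is $0$. A \emph{box} is an element
$b\in\Z^3$, drawn as the cube $b+[0,1]^3$. Its \emph{projection} is
$[b]=\sum_ib_i\alpha_i\in L$, so that $[b]_i=b_{i+1}-b_{i+2}$. Whenever an index $i$ is
in use, we abbreviate
\[
(\alpha,\beta,\gamma)=(\alpha_i,\alpha_{i+1},\alpha_{i+2}).
\]

We work with formal series in the variables $x_p$ $(p\in L)$ whose homogeneous
components are polynomials, and we allow division by monomials. Limits are taken degree
by degree.

We identify a partition $\lambda$ with its set of cells
$\{(k,l)\in\N^2:l<\lambda_{k+1}\}$. For $p\in L$ and $N\ge0$ put
\begin{equation}\label{eq:Phi}
\Phi^i_{p,N}(x)=\sum_{\lambda_1\le N}\ \prod_{(k,l)\in\lambda}x_{p+k\alpha+l\beta},
\qquad
\bPhi^i_{p,N}(x)=\sum_{\lambda_1\le N}\ \prod_{(k,l)\in\lambda}x_{p-k\alpha-l\beta}.
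\end{equation}
We write $\Phi^i_p$ and $\bPhi^i_p$ for the sums over all partitions. If we remove the
first row of $\lambda$ when it has length $N$, we see that the series
$G_{s,N}=\bPhi^i_{s,N}(y)$ satisfy $G_{s,0}=1$ and
\begin{equation}\label{eq:rec}
G_{s,N}=G_{s,N-1}+y_sy_{s-\beta}\cdots y_{s-(N-1)\beta}\,G_{s-\alpha,N}
\qquad(N\ge1).
\end{equation}
If the $y_p$ are power series without constant term, this is the only solution in power
series.

Let $\bl=(\lambda^1,\lambda^2,\lambda^3)$ be a triple of partitions. Its $i$th
\emph{leg} is $C_i=\{b\in\N^3:(b_{i+2},b_{i+1})\in\lambda^i\}$. A \emph{plane partition
with legs $\bl$} is an order ideal $\pi$ of $\N^3$ which consists of
$C_1\cup C_2\cup C_3$ and finitely many further boxes. As in \cite{ORV,BCY}, let $1_S$
denote the indicator function of $S$ and define the \emph{vertex} by
\begin{equation}\label{eq:V}
V_{p,\bl}=\sum_\pi\prod_{b\in\N^3}x_{p+[b]}^{\,\xi_\pi(b)},
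\qquad \xi_\pi=1_\pi-1_{C_1}-1_{C_2}-1_{C_3}.
\end{equation}
For empty legs this is the series $Z_p$ of the introduction. We write $(N)_i$ for the
triple in which $\lambda^i$ is one row of length $N$ and the other two partitions are
empty.

Let $T=(T_p)_{p\in L}$ be a family of invertible elements of a commutative ring. Put
\begin{gather}
(\partial T)_p=\prod_{i=1}^3\frac{T_{p+\alpha_i}}{T_{p-\alpha_i}},\qquad
\phi^i_s[T]=\frac{T_{s+\beta}\,T_{s+\gamma}}{T_s\,T_{s+\beta+\gamma}},\nonumber\\
P_{p,\bl}[T]=T_p\prod_{i=1}^3\ \prod_{(k,l)\in\lambda^i}\phi^i_{p+k\gamma+l\beta}[T].
\label{eq:P}
\end{gather}
The product along each row telescopes. In particular,
\begin{equation}\label{eq:Prow}
P_{p,(N)_i}[T]=\frac{T_{s-\gamma}\,T_{s-N\beta}}{T_s},\qquad s=p+N\beta+\gamma.
\end{equation}
We call $T$ a \emph{potential} for $y=(y_p)$ if $\partial T=y$. There is always a
potential consisting of Laurent monomials in the $y_p$. To construct one, set $T=1$ on
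the lines $p_3=0$ and $p_3=1$ and at one point of every other line parallel to them,
and solve $\partial T=y$ one line after another.

By a \emph{gauge transformation} we mean a substitution $T_p\mapsto f(p_j)T_p$, for one
index $j$ and a function $f$ on $\Z$ with invertible values. It does not change
$\phi^i_s$ when $i\ne j$. Hence, for any $m\ge\ell(\lambda^j)$, it multiplies
$P_{p,\bl}[T]$ by
\begin{equation}\label{eq:gauge}
f(p_j-m)\prod_{k=1}^{m}\frac{f(p_j+\lambda^j_k-k+1)}{f(p_j+\lambda^j_k-k)}.
\end{equation}

\begin{lemma}\label{lem:gauge}
A Laurent monomial in indeterminates $T_p$ which is invariant under all gauge
transformations is a Laurent monomial in the $(\partial T)_p$.
\end{lemma}

\begin{proof}
Encode $\prod T_p^{c_p}$ by the element $\sum c_pe^p$ of the group ring $\Z[L]$.
Invariance for the index $j$ says that the $c_p$ sum to zero on each line parallel to
$\alpha_j$, that is, that $1-e^{\alpha_j}$ divides $\sum c_pe^p$. The elements
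$1-e^{\alpha_j}$ are three non-associated primes, and their product is
$\sum_j(e^{-\alpha_j}-e^{\alpha_j})$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Fix $i$, let $\partial T=y$, and let two arrays be related by
$H_{p,N}=P_{p,(N)_i}[T]\,G_{s,N}$, where $s=p+N\beta+\gamma$. Then \eqref{eq:rec} is
equivalent to
\begin{equation}\label{eq:three}
T_{p-\alpha}H_{p,N}=T_{p+\gamma}H_{p+\beta,N-1}+T_pH_{p-\alpha,N}.
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:Prow} into \eqref{eq:three} and divide by
$T_{s-\gamma}T_{s-N\beta}T_{s-(N-1)\beta}/T_s$. Then $G_{s,N}$ and $G_{s,N-1}$ have
coefficient $1$, and $G_{s-\alpha,N}$ has coefficient
\[
\frac{T_{s-N\beta-\gamma}}{T_{s-\gamma}}\cdot
\frac{T_{s-N\beta-\alpha}}{T_{s-\alpha}}\cdot
\frac{T_{s+\beta}\,T_s}{T_{s-(N-1)\beta}\,T_{s-N\beta}}.
\]
This is the telescoping product, over $t=s,s-\beta,\dots,s-(N-1)\beta$, of
\[
y_t=\frac{T_{t-\beta-\gamma}}{T_{t-\gamma}}\cdot
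\frac{T_{t-\beta-\alpha}}{T_{t-\alpha}}\cdot\frac{T_{t+\beta}}{T_{t-\beta}}.
\qedhere
\]
\end{proof}

\section{Plane Partitions with Legs}

Fix a triple $\bl$, put $m_i=\ell(\lambda^i)$ and $M=m_1+m_2+m_3$, and assume $M\ge1$.
Let $T$ be a potential for $y$. Put $H^i_{p,N}=0$ for $N<0$, and
\begin{equation}\label{eq:H}
H^i_{p,N}=\frac{T_{s-\gamma}\,T_{s-N\beta}}{T_s}\ \bPhi^i_{s,N}(y),
\qquad s=p+N\beta+\gamma,
\end{equation}
for $N\ge0$. We define an $M\times M$ matrix $E$ as follows. Its rows are indexed by
$t=0,\dots,M-1$, and to row $t$ we attach the vector
\[
u^t=(M-1-t-m_1,\ t-m_2,\ -m_3).
\]
Its columns are indexed, in lexicographic order, by the pairs $(i,r)$ with
$i\in\{1,2,3\}$ and $r\in\{\lambda^i_k-k:1\le k\le m_i\}$. Its entries are
\begin{equation}\label{eq:E}
E_{t,(i,r)}=
\begin{cases}
(-1)^t\,H^1_{u^t+\eps_1,\ r-u^t_1}&\text{if $i=1$,}\\[2pt]
H^i_{u^t+\eps_i,\ r-u^t_i}&\text{if $i=2,3$.}
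\end{cases}
\end{equation}
Finally, let
\begin{equation}\label{eq:W}
W_\bl(y)=\frac{\det E}{P_{0,\bl}[T]\ \prod_{t=1}^{M-1}T_{u^t+\eps_1}}.
\end{equation}
The potential only serves to record monomials in the $y_p$. Our main result is the
following.

\begin{theorem}\label{th:main}
The series $W_\bl(y)$ does not depend on the choice of $T$. If $y$ is given by
\eqref{eq:y}, then
\begin{equation}\label{eq:main}
V_{0,\bl}(x)=Z_0\prod_{i=1}^3\ \prod_{(k,l)\in\lambda^i}\phi^i_{k\gamma+l\beta}[Z]
\ \cdot\ W_\bl(y).
\end{equation}
\end{theorem}

The case $M=1$, translated to an arbitrary corner, reads as follows.

\begin{corollary}\label{cor:row}
With $s=p+N\beta+\gamma$ and $y$ given by \eqref{eq:y}, we have
\begin{equation}\label{eq:row}
V_{p,(N)_i}(x)=\frac{Z_{s-\gamma}\,Z_{s-N\beta}}{Z_s}\ \bPhi^i_{s,N}(y).
\end{equation}
\end{corollary}

For example, put
$g_i=\bPhi^i_{-\alpha_i,1}(y)=1+y_{-\alpha_i}+y_{-\alpha_i}y_{-2\alpha_i}+\cdots$.
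Expanding \eqref{eq:W} and using \eqref{eq:rec}, we find
\begin{align*}
W_{(1),(1),\emptyset}&=y_0^{-1}+g_1g_2,\\
W_{(1),(1),(1)}&=y_0^{-2}+y_0^{-1}(g_1+g_2+g_3-1)+g_1g_2g_3.
\end{align*}
If all $x_p$ equal $q$, then so do all $y_p$, and we recover the known values
\[
\frac{1-q+q^2}{q(1-q)^2}\qquad\text{and}\qquad\frac{1-q+q^2-q^3+q^4}{q^2(1-q)^3}.
\]

The proof of Theorem~\ref{th:main} has four steps. We show that the generating
functions of lozenge tilings of a large triangle with dents are the maximal minors of
one matrix (Lemma~\ref{lem:minor}), and that they tend to the vertex
(Lemma~\ref{lem:limit}). A three-term relation between the minors then gives the case
of one row (Proposition~\ref{prop:row}), and a determinant identity reduces the general
case to this one (Proposition~\ref{prop:det}).

\medskip

An \emph{up triangle} is a vector $u\in\Z^3$ with $|u|=-1$, drawn with the vertices
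$u+\eps_j$. A \emph{down triangle} is a vector $d\in\Z^3$ with $|d|=-2$, drawn with the
vertices $d+\eps_j+\eps_k$ $(j\ne k)$. The union of $d$ and $d+\eps_j$ is a
\emph{lozenge of type $j$}. It is the projection of a unit square perpendicular to the
$j$th axis. Give weight $1$ to the lozenges of types $1$ and $2$. Give Laurent monomial
weights to those of type $3$, in such a way that the top face of every box $b$ has
$x_{[b]}$ times the weight of its bottom face. This can be done separately on each line
parallel to $\alpha_3$.

Let $n$ be odd, and let $\Delta$ be the triangle of side $3n$ defined by
$p_1,p_2,p_3\ge-n$. For $-n\le r\le2n-2$, let $(i,r)$ denote the up triangle $u$ with
$u_i=r$ and $u_{i+1}=-n$. We call these triangles \emph{dents}. They are distinct, and
they lie around the boundary of $\Delta$ in lexicographic order. For a set $I$ of $3n$
dents, let $D(I)$ be the sum of the weights of the lozenge tilings of $\Delta$ with
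these dents removed.

\begin{lemma}\label{lem:minor}
There are vectors $v_c$ of length $3n$, one for each dent $c$, such that
$D(I)=\det(v_c)_{c\in I}$ for every $I$, the columns being in lexicographic order.
\end{lemma}

\begin{proof}
Form an acyclic planar graph on the up triangles of $\Delta$. For each down triangle
$d$ of $\Delta$ and $j=2,3$, draw an edge from $d+\eps_j$ to $d+\eps_1$, weighted by
the lozenge formed by $d$ and $d+\eps_j$. Call the $3n$ up triangles with $u_1=-n$
\emph{sources}, and order them by $u_3$. The lozenges of types $2$ and $3$ in a tiling
form disjoint paths from the sources to $I$. Conversely, such paths determine a tiling,
because the rest of the region is filled in a unique way by lozenges of type $1$.

Let $v_c$ be the vector of weighted path sums from the sources to $c$, multiplied by
$(-1)^{r+n}$ if $c=(3,r)$. Suppose that $I$ contains $k$ dents of the form $(3,r)$, and
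list them first. They are sources, and are joined to themselves. By planarity the other
sources, in decreasing order, are joined to the other dents in lexicographic order. So
the lemma of Lindstr\"om, Gessel and Viennot \cite{Lin,GV} shows that the determinant
is $D(I)$ times
\[
(-1)^{\binom k2+\binom{3n-k}2}=(-1)^{\binom{3n}2-k(3n-k)}.
\]
As $3n$ is odd, this sign does not depend on $k$, and a cyclic shift of the columns
does not change the determinant. If the sign is negative, we negate the first
coordinate of every $v_c$.
\end{proof}

For fixed $p$ and $\bl$ and large $n$, there are exactly $3n$ dents of the form
$(i,\,p_i+\lambda^i_k-k)$ with $k\ge1$. Let $D_{p,\bl}$ be the value of $D(I)$ on this
set. We write $D_p$ when the legs are empty.

\begin{lemma}\label{lem:limit}
There are Laurent monomials $\mu_p$, depending on $n$, such that $(\partial\mu)_p=x_p$
for all interior points $p$ of $\Delta$, and
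\[
\lim_{n\to\infty}D_{p,\bl}\big/P_{p,\bl}[\mu]=V_{p,\bl}.
\]
Consequently
\begin{equation}\label{eq:limits}
\lim_{n\to\infty}(\partial D)_p=y_p,\qquad
\lim_{n\to\infty}\frac{D_{p,\bl}}{P_{p,\bl}[D]}=\frac{V_{p,\bl}}{P_{p,\bl}[Z]},
\end{equation}
where $y$ is given by \eqref{eq:y}.
\end{lemma}

\begin{proof}
Choose a box $\hat p$ with $[\hat p]=p$. For a plane partition $\pi$ with legs $\bl$,
the surface of $J_\pi=\hat p+(\N^3\setminus\pi)$ projects to a lozenge tiling of the
plane. Let $\pi_0=C_1\cup C_2\cup C_3$. For large $n$, the part of the surface of
$J_{\pi_0}$ which meets the side of $\Delta$ where the $(i+1)$th coordinate is $-n$ is
a cylinder over the boundary of $\lambda^i$. The lozenges cut by this side have type
$i+1$. They are faces of boxes $\hat p+b$ with $b_{i+1}=\lambda^i_k$ and $b_{i+2}=k-1$,
so their inner halves are the dents $(i,\,p_i+\lambda^i_k-k)$. Hence $\pi_0$ gives one
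of the tilings counted by $D_{p,\bl}$.

Take any other such tiling, and extend it to the plane by the lozenges of $\pi_0$. By
the correspondence between tilings and height functions \cite{Th}, the result is the
surface of an upward closed set $J\subset\Z^3$. This set differs from $J_{\pi_0}$ in
finitely many boxes, all of which project to interior points of $\Delta$. Every box $b$
outside $J_{\pi_0}$ starts a ray $b+\N\eps_j$ which avoids $J_{\pi_0}$. So
$J\subset J_{\pi_0}$, and $J=J_\pi$ for some $\pi$. Conversely, once $n$ is large,
every $\pi$ with at most a given number of boxes outside $\pi_0$ arises in this way.

It remains to compare the weights. Let $w(J)$ be the product of the weights of the
lozenges of $J$ which are contained in $\Delta$. The number of times that a lozenge of
type $j$ occurs is $\sum_b\bigl(1_J(b)-1_J(b-\eps_j)\bigr)$, summed over the boxes $b$
whose lower face of type $j$ projects to it. This is linear in $1_J$. So $w$ extends to
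a homomorphism from the additive group generated by the indicator functions of the
octants $O_b=b+\N^3$ to the group of Laurent monomials. Put $\mu_{[b]}=w(O_b)$.

If $[b]$ is interior to $\Delta$, then $w(\{b\})=x_{[b]}^{-1}$ by the choice of the
weights. On the other hand, inclusion-exclusion over the eight octants at the vertices
of the box gives $w(\{b\})=(\partial\mu)_{[b]}^{-1}$. Hence $\partial\mu=x$ at interior
points. In the same way, four octants give $w(b+\N\eps_i)=\phi^i_{[b]}[\mu]^{-1}$.
Since $1_{\N^3\setminus\pi}=1_{\N^3}-\sum_i1_{C_i}-\xi_\pi$, we obtain
\[
w(J_\pi)=P_{p,\bl}[\mu]\prod_bx_{p+[b]}^{\,\xi_\pi(b)}.
\]
This proves the first assertion. In particular $D_p/\mu_p$ tends to $Z_p$. Now
\eqref{eq:limits} follows, because $\partial T$ and $P_{p,\bl}[T]$ are multiplicative
in $T$.
\end{proof}

\begin{prop}\label{prop:row}
Let $s=p+N\beta+\gamma$, and let $y$ be given by \eqref{eq:y}. Then
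\[
\lim_{n\to\infty}D_{p,(N)_i}\big/P_{p,(N)_i}[D]=\bPhi^i_{s,N}(y).
\]
\end{prop}

\begin{proof}
Let $N\ge1$, put $d=p-\eps_i-\eps_{i+2}$, and let $F$ be the set of the $3n-2$ dents
$(j,r)$ with $r<d_j$. The dents
\[
c_1=(i,d_i),\quad c_2=(i,d_i+N),\quad c_3=(i+1,d_{i+1}),\quad c_4=(i+2,d_{i+2})
\]
are in cyclic order. Write $[jk]=D(F\cup\{c_j,c_k\})$. By Lemma~\ref{lem:minor} we have
the Pl\"ucker relation $[13][24]=[34][12]+[14][23]$, which reads
\[
D_{p-\alpha}\,D_{p,(N)_i}=D_{p+\gamma}\,D_{p+\beta,(N-1)_i}+D_p\,D_{p-\alpha,(N)_i}.
\]
This is \eqref{eq:three} with $T=D$. By Lemma~\ref{lem:equiv}, the quotients in the
statement satisfy \eqref{eq:rec} with $\partial D$ in place of $y$. By
\eqref{eq:limits} they converge to power series which satisfy \eqref{eq:rec} itself,
and which equal $1$ for $N=0$. These conditions determine the series.
\end{proof}

\begin{prop}\label{prop:det}
Let $E^{(n)}$ be the matrix \eqref{eq:E} with $H^i_{p,N}$ replaced by $D_{p,(N)_i}$ for
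$N\ge0$. Then, for large $n$,
\begin{equation}\label{eq:det}
\det E^{(n)}=D_{0,\bl}\prod_{t=1}^{M-1}D_{u^t+\eps_1}.
\end{equation}
\end{prop}

\begin{proof}
Let $F$ be the set of dents $(j,r)$ with $r<-m_j$, and let $F_t\supset F$ be the set of
dents $(j,r)$ with $r<u^t_j$. They have $3n-M$ and $3n-1$ elements. We use the same
letters for the lists of the vectors $v_c$ in lexicographic order. The vectors of $F$
are independent, since $D_0\ne0$. The linear forms $\psi_t(v)=\det(v,F_t)$ vanish on
$F$, and the quotient by the span of $F$ has dimension $M$. So there is a constant
$\kappa$ such that
\begin{equation}\label{eq:kappa}
\det\bigl(\psi_t(w_k)\bigr)_{t,k}=\kappa\,\det(w_1,\dots,w_M,F)
\end{equation}
for all vectors $w_1,\dots,w_M$.

Take for the $w_k$ the vectors of a set $I$ of $M$ dents outside $F$, in lexicographic
order, and put $\eta_i=\prod_{j\le i}(-1)^{n-m_j}$. Sorting the columns gives
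\[
\det(w_1,\dots,w_M,F)=D(F\cup I)\prod_{(i,r)\in I}\eta_i .
\]
If $r<u^t_i$, then $\psi_t(v_{(i,r)})=0$. Otherwise $F_t\cup\{(i,r)\}$ is the set of
dents for the corner $u^t+\eps_i$ and the legs $(r-u^t_i)_i$, and sorting moves
$v_{(i,r)}$ past $\sum_{j\le i}(u^t_j+n)$ columns. In both cases
\[
\psi_t(v_{(i,r)})=(-1)^{M-1}\eta_i\,E^{(n)}_{t,(i,r)},
\]
where the right-hand side is defined by \eqref{eq:E} for every $(i,r)\in I$. As
$M(M-1)$ is even, \eqref{eq:kappa} becomes
\[
\det\bigl(E^{(n)}_{t,c}\bigr)_{0\le t<M,\ c\in I}=\kappa\,D(F\cup I).
\]

To find $\kappa$, take $I=\{(2,r):-m_2\le r<M-m_2\}$. Then the matrix is triangular
with diagonal entries $D_{u^t+\eps_2}$, and $D(F\cup I)=D_{u^{M-1}+\eps_2}$. Since
$u^t+\eps_2=u^{t+1}+\eps_1$, we get $\kappa=\prod_{t=1}^{M-1}D_{u^t+\eps_1}$. Now take
for $I$ the set of columns of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
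Expand the determinant in \eqref{eq:W}. Each term is, up to sign, a product of series
$\bPhi^i_{s,N}$ times a Laurent monomial in the $T_p$. We claim that these monomials
are invariant under $T_p\mapsto f(p_j)T_p$.

By \eqref{eq:gauge}, the monomial in the entry $E_{t,(i,r)}$ is multiplied by
$f(u^t_j)$ if $i\ne j$, and by $f(u^t_j)f(r+1)/f(r)$ if $i=j$. So each term of $\det E$
is multiplied by
\[
\prod_{t=0}^{M-1}f(u^t_j)\ \prod_{k=1}^{m_j}
\frac{f(\lambda^j_k-k+1)}{f(\lambda^j_k-k)}.
\]
By \eqref{eq:gauge} again, the denominator of \eqref{eq:W} is multiplied by the same
factor. Indeed, the numbers $u^t_j$ $(0\le t<M)$ are $-m_j$ together with the numbers
$(u^t+\eps_1)_j$ $(1\le t<M)$. This proves the claim. By Lemma~\ref{lem:gauge}, each
of the monomials is a fixed Laurent monomial in the $(\partial T)_p$. This proves the
first assertion.

By \eqref{eq:det}, the quotient $D_{0,\bl}/P_{0,\bl}[D]$ is given by the same
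expansion, with $\partial T$ replaced by $\partial D$ and with each $\bPhi^i_{s,N}$
replaced by the corresponding quotient $D_{p,(N)_i}/P_{p,(N)_i}[D]$. The expansion is
finite and does not depend on $n$. Letting $n\to\infty$ and using \eqref{eq:limits} and
Proposition~\ref{prop:row}, we obtain $V_{0,\bl}/P_{0,\bl}[Z]=W_\bl(y)$, which is
\eqref{eq:main}.
\end{proof}

\section{Finite Plane Partitions}

Theorem~\ref{th:main} still involves the series $Z_p$, both in the prefactor and in the
variables $y_p$. In this section we eliminate them in favour of ordinary partitions.

\begin{theorem}\label{th:finite}
Let $y$ be given by \eqref{eq:y}.
\begin{enumerate}
\item[(i)] The family $y$ is the only family of power series without constant term
such that, for all $p\in L$,
\begin{equation}\label{eq:system}
\frac{y_p}{\prod_{i=1}^3\bPhi^i_p(y)\,\bPhi^i_{p+\alpha_{i+2}}(y)}
=\frac{x_p}{\prod_{i=1}^3\Phi^i_p(x)\,\Phi^i_{p-\alpha_{i+2}}(x)}.
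\end{equation}
\item[(ii)] For each $i$ and $p$ we have
\begin{equation}\label{eq:ratio}
\frac{Z_p}{Z_{p+\gamma}}=\frac{\Phi^i_p(x)}{\bPhi^i_{p+\gamma}(y)}.
\end{equation}
\item[(iii)] For each $i$ and $p$ we have
\begin{equation}\label{eq:product}
Z_p=\prod_{k\ge0}\frac{\Phi^i_{p+k\gamma}(x)}{\bPhi^i_{p+(k+1)\gamma}(y)},
\end{equation}
in the sense that the coefficient of each monomial stabilizes.
\end{enumerate}
\end{theorem}

The variables in \eqref{eq:system} are separated. So $x\mapsto y$ is an explicit map
followed by the inverse of its image under $p\mapsto-p$. For example, for the scalar
group $\Z_3$ we have three variables $x_0,x_1,x_2$, and the box $b$ has weight
$x_{b_1+b_2+b_3}$, with indices modulo $3$. Let
\[
\Phi(a,b,c)=1+a+2ab+ab^2+2abc+\cdots
\]
be the generating function of partitions in which the cell $(k,l)$ has weight $a$, $b$
or $c$ according as $k+l\equiv0,1,2\pmod3$. Then \eqref{eq:system} consists of the
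three equations
\[
\frac{y_g}{\Phi(y_g,y_{g-1},y_{g-2})^3\,\Phi(y_{g+1},y_g,y_{g-1})^3}
=\frac{x_g}{\Phi(x_g,x_{g+1},x_{g+2})^3\,\Phi(x_{g-1},x_g,x_{g+1})^3},
\]
and their solution begins $y_g=x_g(1+3x_{g+1}-3x_{g-1}+\cdots)$.

\begin{proof}[Proof of Theorem~\ref{th:finite}]
We begin with (ii). Consider a plane partition with legs $(N)_i$ and corner at
$p-N\beta$. Its boxes outside the leg are of two kinds. Those with $b_{i+2}=0$ form an
ordinary partition with corner at $p$. Those with $b_{i+2}\ge1$ form a finite plane
partition with corner at $p-N\beta+\gamma$. If the latter has at most $N$ boxes, then
all of them lie over the leg, and the two pieces can be chosen independently. Hence
\[
V_{p-N\beta,(N)_i}\equiv\Phi^i_p(x)\,Z_{p-N\beta+\gamma}
\]
modulo terms of degree greater than $N$. On the other hand, \eqref{eq:row} gives
\[
V_{p-N\beta,(N)_i}
=\frac{Z_p\,Z_{p-N\beta+\gamma}}{Z_{p+\gamma}}\ \bPhi^i_{p+\gamma,N}(y).
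\]
Cancel the unit $Z_{p-N\beta+\gamma}$ and let $N\to\infty$. This proves
\eqref{eq:ratio}.

To prove (i), write \eqref{eq:y} as
$y_p=x_p\prod_i(Z_{p+\gamma}/Z_p)(Z_p/Z_{p-\gamma})$ and apply \eqref{eq:ratio}. This
gives \eqref{eq:system}. These equations express the terms of degree $k+1$ in $y_p$
through the terms of degree at most $k$ in the family $y$, so the solution is unique.

Finally, the product of the first $K$ factors in \eqref{eq:product} is
$Z_p/Z_{p+K\gamma}$. Every nonconstant term of $Z_{p+K\gamma}$ is divisible by
$x_{p+K\gamma}$, and a given monomial is divisible by this variable for only finitely
many $K$. This proves (iii).
\end{proof}

\section{Periodic Weights}

Let $L_0\subset L$ be a sublattice of finite index, and suppose that $x_p$ depends only
on the class of $p$ in $\Gamma=L/L_0$. The character group $G$ of $\Gamma$ embeds in
$SL_3(\mathbb C)$ by evaluation at $\alpha_1,\alpha_2,\alpha_3$, and up to conjugacy
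every finite abelian subgroup arises in this way. Then $V_{0,\bl}$ is the orbifold
vertex of \cite{BCY} for the group $G$, up to the convention for transposing the legs.
The families $Z$ and $y$ are periodic too. So \eqref{eq:system} is a system of $|G|$
equations in $|G|$ unknowns, and together with \eqref{eq:main} and \eqref{eq:ratio} it
determines $V_{0,\bl}/Z_0$.

\begin{remark}
The product \eqref{eq:product} must be expanded before it is specialized to periodic
weights. Alternatively, one extra variable $z$ suffices. Multiply the periodic weight
$x_p$ by $z^{p_1}$, and let $\nu$ be the order of $\alpha_2$ in $\Gamma$. Translation
by $\nu\alpha_2$ multiplies all the weights by $z^\nu$. So the part of degree $k$ in
$\log Z_p$ is the part of degree $k$ in $\log(Z_{p+\nu\alpha_2}/Z_p)$, which is given
by \eqref{eq:ratio}, divided by $z^{\nu k}-1$. We may then put $z=1$.
\end{remark}

Let $\sigma(p_1,p_2,p_3)=(p_2,p_1,p_3)$. Put $y^*_p=1/y_{\sigma p}$,
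$\bl^*=(\lambda^2,\lambda^1,\lambda^3)$, $|\bl|=\sum_i|\lambda^i|$ and
\[
f_{p,\bl}=\prod_{i=1}^3\ \prod_{(k,l)\in\lambda^i}\ \prod_{c=0}^{k+l}
y_{p+k\gamma+l\beta+c\alpha}.
\]

\begin{theorem}\label{th:periodic}
Let $y$ be a periodic family of indeterminates, and let $\nu_i$ be the order of
$\alpha_i$ in $\Gamma$.
\begin{enumerate}
\item[(i)] The series $W_\bl(y)$ is a rational function. It is a Laurent polynomial
divided by a product of factors of the form
\begin{equation}\label{eq:poles}
1-\prod_{k=0}^{\nu_i-1}\prod_{l=0}^{N-1}y_{s-k\alpha-l\beta}.
\end{equation}
\item[(ii)] As rational functions,
$W_{\bl^*}(y^*)=(-1)^{|\bl|}\,f_{0,\bl}\,W_\bl(y)$.
\item[(iii)] The substitution \eqref{eq:y} is the identity if and only if some
$\alpha_i$ lies in $L_0$, or $L_0=2L$.
\end{enumerate}
\end{theorem}

The groups in (iii) are the cyclic groups fixing an axis, and $\Z_2\times\Z_2$.

\begin{proof}
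(i) Let $G_{s,N}$ be a periodic solution of \eqref{eq:rec}. Applying \eqref{eq:rec}
$\nu_i$ times, we see that $G_{s,N}$ times \eqref{eq:poles} is a combination of the
$G_{s-k\alpha,N-1}$ with monomial coefficients. Now (i) follows by induction on $N$.
The same argument shows that \eqref{eq:rec} has only one periodic solution in rational
functions with $G_{s,0}=1$.

(ii) If $T$ is a potential for $y$, then $T^*_p=T_{\sigma p}$ is a potential for $y^*$.
Let $i^*$ be the image of $i$ under the transposition $(1\,2)$. The map $\sigma$ sends
$(\alpha_{i^*},\alpha_{i^*+1},\alpha_{i^*+2})$ to $(-\alpha,-\gamma,-\beta)$. So the
factor of $P_{\sigma p,\bl^*}[T^*]$ which comes from the cell $(k,l)$ of $\lambda^i$ is
$\phi^i_{s+(k+l+1)\alpha}[T]$, where $s=p+k\gamma+l\beta$. Since
$\phi^i_s[T]=y_s\,\phi^i_{s+\alpha}[T]$ for all $s$, we get
\begin{equation}\label{eq:Pstar}
P_{\sigma p,\bl^*}[T^*]=P_{p,\bl}[T]\big/f_{p,\bl}.
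\end{equation}

Let $H'_{p,N}$ be the quantity $H^{i^*}_{\sigma p,N}$ formed with $y^*$ and $T^*$. By
Lemma~\ref{lem:equiv},
\[
T_{p+\alpha}H'_{p,N}=T_{p-\beta}H'_{p-\gamma,N-1}+T_pH'_{p+\alpha,N}.
\]
Replacing $p$ by $p-\alpha$, we see that $(-1)^NH'_{p,N}$ satisfies \eqref{eq:three}.
By \eqref{eq:Pstar}, its quotient by $P_{p,(N)_i}[T]$ is periodic, and it equals $1$
for $N=0$. The uniqueness noted in (i) gives $H'_{p,N}=(-1)^NH^i_{p,N}$.

Let $E^*$ be the matrix for $\bl^*$, $y^*$ and $T^*$. The vector attached to its row
$t$ is $\sigma u^{M-1-t}$. Hence $E^*$ is obtained from $E$ by three operations:
multiply the column $(i,r)$ by $(-1)^{r+m_i+M-1}$ for $i=1,2$ and by $(-1)^{r+m_3}$ for
$i=3$; reverse the rows; and exchange the first two blocks of columns. The determinant
is multiplied by $-1$ to the power
\[
|\bl|+\sum_i\binom{m_i}2+(M-1)(m_1+m_2)+\binom M2+m_1m_2\equiv|\bl|\pmod2 .
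\]
The product over $t$ in \eqref{eq:W} is unchanged, because $u^t+\eps_2=u^{t+1}+\eps_1$.
Together with \eqref{eq:Pstar} this proves (ii).

(iii) We have $y_p/x_p=1+\sum_i(x_{p+\alpha_i}-x_{p-\alpha_i})+\cdots$. So $y=x$
implies that the multiset $\{\alpha_1,\alpha_2,\alpha_3\}$ in $\Gamma$ is stable under
negation, and the converse is clear from \eqref{eq:y}. The multiset is stable exactly
when two of its elements are opposite, so that the third is $0$, or when all three are
killed by $2$. In the second case, either one of them is $0$ or $L_0=2L$.
\end{proof}

\section{The Andrews-Stanley Weight}

We now take $L_0=2L$, so that $G=\Z_2\times\Z_2$. For $s\in L$ and an index $i$, write
\begin{equation}\label{eq:abcd}
(a,b,c,d)=(x_s,\ x_{s+\beta},\ x_{s+\alpha},\ x_{s+\gamma}).
\end{equation}
The product $q=abcd$ does not depend on $s$ or $i$, and both series in \eqref{eq:Phi},
with corner at $s$, equal $\sum_{\lambda_1\le N}\omega(\lambda)$.

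The Al-Salam-Chihara polynomials $Q_n=Q_n(z;A,B\,|\,q)$ are defined by $Q_{-1}=0$,
$Q_0=1$ and
\[
2zQ_n=Q_{n+1}+(A+B)q^nQ_n+(1-q^n)(1-ABq^{n-1})Q_{n-1}.
\]
Let $2z=(ab)^{1/2}+(ab)^{-1/2}$. Ishikawa and Zeng \cite[Section~4]{IZ} proved that
$\sum_{\lambda_1\le N}\omega(\lambda)=R_N(a,b,c,d)$, where
\begin{align*}
R_{2n}&=\frac{(ab)^{n/2}\,Q_n(z;-a^{1/2}b^{1/2}c,\,-a^{1/2}b^{-1/2}\,|\,q)}
{(q;q)_n\,(ac;q)_n},\\
R_{2n+1}&=\frac{(1+a)(ab)^{n/2}\,Q_n(z;-a^{1/2}b^{1/2}c,\,-a^{3/2}b^{1/2}cd\,|\,q)}
{(q;q)_n\,(ac;q)_{n+1}}.
\end{align*}
Put $\mathcal M(w)=\prod_{k\ge1}(1-wq^k)^{-k}$ and
$\widetilde{\mathcal M}(w)=\mathcal M(w)\mathcal M(w^{-1})$. Young
\cite[Theorem~1.5]{Yo} proved that
\begin{equation}\label{eq:young}
Z_s=\mathcal M(1)^4\,
\frac{\widetilde{\mathcal M}(bc)\,\widetilde{\mathcal M}(bd)\,\widetilde{\mathcal M}(cd)}
{\widetilde{\mathcal M}(-b)\,\widetilde{\mathcal M}(-c)\,\widetilde{\mathcal M}(-d)\,
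\widetilde{\mathcal M}(-bcd)}.
\end{equation}
In the notation \eqref{eq:abcd}, let
\[
\Theta^i_s=\frac{(-b,-d,-q/a,-q/c;q)_\infty\,(ac;q)_\infty^2}
{(-a,-c,-q/b,-q/d;q)_\infty\,(bd;q)_\infty^2}.
\]

\begin{theorem}\label{th:klein}
For any three partitions, not all empty, the $\Z_2\times\Z_2$ vertex is
\[
V_{0,\bl}=Z_0\prod_{i=1}^3\ \prod_{(k,l)\in\lambda^i}\Theta^i_{k\gamma+l\beta}\ \cdot\
\frac{\det E}{P_{0,\bl}[T]\ \prod_{t=1}^{M-1}T_{u^t+\eps_1}}.
\]
Here $Z_0$ is the product \eqref{eq:young}, $T$ is any potential for $x$ consisting of
Laurent monomials, and $E$ is the matrix \eqref{eq:E} in which, for $N\ge0$ and
$s=p+N\beta+\gamma$,
\[
H^i_{p,N}=\frac{T_{s-\gamma}\,T_{s-N\beta}}{T_s}\
R_N(x_s,x_{s+\beta},x_{s+\alpha},x_{s+\gamma}).
\]
\end{theorem}

For example, for one leg consisting of a single cell, with $s=0$ in \eqref{eq:abcd},
\[
V_{0,(1)_i}=Z_0\,\Theta^i_0\,\frac{1+c}{1-ac}=1+b+d+ab+ad+3bd+\cdots.
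\]

\begin{proof}[Proof of Theorem~\ref{th:klein}]
By Theorem~\ref{th:periodic}\,(iii) we have $y=x$. In view of Theorem~\ref{th:main}, it
remains to show that $\phi^i_s[Z]=\Theta^i_s$. Let $\mathcal B(a,b,c,d)$ denote the
product \eqref{eq:boulet}. Applying \eqref{eq:ratio} at $s$ and at $s+\beta$, we obtain
\[
\phi^i_s[Z]=\frac{Z_{s+\gamma}}{Z_s}\cdot\frac{Z_{s+\beta}}{Z_{s+\beta+\gamma}}
=\frac{\mathcal B(d,c,b,a)}{\mathcal B(a,b,c,d)}\cdot
\frac{\mathcal B(b,a,d,c)}{\mathcal B(c,d,a,b)}.
\]
The factors $(q,ab,cd;q)_\infty$ cancel, and what remains is $\Theta^i_s$.
\end{proof}

\end{document}
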